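\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{propos}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\extd}{\mathrm{d}}
\newcommand{\tens}{\otimes}
\newcommand{\la}{\triangleright}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\EL}{{}_A\mathcal{E}}
\newcommand{\EB}{{}_A\mathcal{E}_A}
\newcommand{\pf}{\noindent{\bf Proof:}\quad}
\newcommand{\epf}{\quad$\blacksquare$\medskip}

\title{Noncommutative differential operators and a free covariant derivative}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Beggs and Brzezi\'nski made the tensor algebra of vector fields on a noncommutative algebra into an associative algebra of differential operators, acting on modules with covariant derivative. They showed that it is an algebra in the centre of the category of bimodules with bimodule covariant derivative. We give short proofs of these results. The tensor algebra is given a covariant derivative before it is given a product, and is shown to be the free module with covariant derivative on one generator. The product, the action and the crossing map are read off from this universal property, and the identities between them follow from its uniqueness clause.
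\end{abstract}

\section{Introduction}

A differential operator on a manifold can be assembled from functions and derivatives along vector fields. Composing two such operators leads, through the Leibniz rule, to sums which quickly become long, and over a noncommutative algebra the order of every factor has to be followed as well. Our purpose is to establish the basic properties of the composition without expanding these sums.

Let $A$ be an algebra whose 1-forms $\Omega$ are finitely generated projective as a right module, let $V=\mathrm{Vec}\,A$ be the dual bimodule of vector fields, and put
\[
T\ =\ A\ \oplus\ V\ \oplus\ (V\tens_A V)\ \oplus\ \cdots\ .
\]
There are two main theorems in the paper \cite{BB} of Beggs and Brzezi\'nski. The first \cite[Theorem 4.5]{BB} says that $T$ has an associative product $\bullet$, for which repeated differentiation is an action $\la$ on every module with covariant derivative. The second \cite[Theorem 8.2]{BB} says that the resulting algebra $T_\bullet$ is an algebra in the centre of the category $\EB$ of bimodule covariant derivatives, with a crossing map $\vartheta$ which describes the action on tensor products. We prove these as Theorems \ref{algebra} and \ref{centre}, for the same maps $\bullet$, $\la$ and $\vartheta$, and without assuming any result of \cite{BB}.

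The argument rests on Lemma \ref{free}. There is an evident covariant derivative on $T$, and for any element $e$ of any module $E$ with covariant derivative there is exactly one morphism $\rho_e:T\to E$ sending $1$ to $e$. We then put
\[
x\la e=\rho_e(x)\ ,\qquad x\bullet y=\rho_y(x)\ ,\qquad \vartheta_E(x\tens e)=\rho_{e\tens1}(x)\ .
\]
By uniqueness every morphism commutes with $\la$. Applied to $\rho_e$ this fact gives the first theorem, and applied to $\id\tens\rho_f$ it gives the identities in the second.

In \cite{BB} the product and the crossing are defined by recursion, their properties take six separate inductions (Lemma 4.2 and Propositions 4.3, 4.4, 6.1, 6.2 and 6.3), and the covariant derivative on $T$ appears last. The theory is continued in \cite{Beggs} and in \cite[Chapter 6]{BM}, where Proposition 6.15 identifies $T_\bullet$-modules with modules with covariant derivative. Ghobadi \cite{Gh} starts from this algebra, builds a larger bialgebroid whose modules form $\EB$, and recovers $\vartheta$ by restricting its coproduct. Once $T_\bullet$ and its modules are known, Lemma \ref{free} just says that the regular module is free. Our contribution is to prove it directly, before there is any product, and to deduce both theorems from it. It replaces all six inductions, and no bialgebroid is needed.

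The recursion in the proof of Lemma \ref{free} is the classical formula for higher covariant derivatives (see \cite{AEMM} for an algebraic account), and occurs as a property of the action in \cite[Lemma 4.1]{BB}. Recovering an algebra from a representable forgetful functor is the usual Yoneda argument of reconstruction theory \cite[Chapter 9]{Majid}. The definition of $\vartheta_E$ follows the standard passage from a lifted functor, here $E\tens_A-$, to a distributive law \cite{Johnstone}.

Two points in the wording of \cite[Theorem 8.2]{BB} need care. First, the definition of $\EB$ in \cite{BB} asks for invertible generalised braidings, but the generalised braiding of $T_\bullet$ is zero. As in \cite{Beggs,Gh} we drop this requirement, so $\vartheta_E$ is constructed for a larger class of objects $E$. Secondly, `unital' has to mean that $\bullet$ has a unit which is compatible with $\vartheta$, and this is the sense in which it is checked in \cite{BB}. The unit map does not preserve covariant derivatives. Remark \ref{sharp} shows that both readings are forced whenever $\Omega\neq0$.

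\section{Preliminaries}

Here we fix the standard objects in terms of which the theorems are stated. All maps are linear over $\mathbb{C}$, and $\tens$ means $\tens_A$. When only the sum of several terms is defined over $A$, the terms are to be computed on the same representative.

\subsection{Vector fields and directional derivatives}

Let $A$ be a unital algebra, and $\extd:A\to\Omega$ a derivation into a bimodule with $\Omega=A\,\extd A$. Assume that $\Omega$ is finitely generated projective as a right module. The right module maps $\Omega\to A$ form a bimodule $V$, with $(avb)(\xi)=a\,v(b\xi)$. Choose a dual basis $\xi_i\in\Omega$, $u_i\in V$, so that
\[
\xi=\sum_i\xi_i\,u_i(\xi)\ ,\qquad v=\sum_i v(\xi_i)\,u_i\ .
\]
The element $\coev(1)=\sum_i\xi_i\tens u_i$ corresponds to the identity under $\Omega\tens V\cong\Hom_A(\Omega,\Omega)$, and so commutes with $A$. Angle brackets denote evaluation, any spare factors being carried along. Thus $\pair{v}{\xi\tens e}=v(\xi)e$ and $\pair{\eta\tens v}{\xi}=\eta\,v(\xi)$.

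A \emph{left covariant derivative} on a left module $E$ is a map $\nabla:E\to\Omega\tens E$ with $\nabla(ae)=\extd a\tens e+a\nabla e$. Its directional derivatives $\nabla_ve=\pair{v}{\nabla e}$ satisfy
\begin{equation}\label{dir}
\nabla_{av}e=a\nabla_ve\ ,\qquad \nabla_v(ae)=\nabla_{va}e+v(\extd a)\,e\ ,\qquad \nabla e=\sum_i\xi_i\tens\nabla_{u_i}e\ .
\end{equation}
Modules with left covariant derivative form a category $\EL$, whose morphisms are the left module maps $\phi$ with $\nabla\phi=(\id\tens\phi)\nabla$. By the last formula in (\ref{dir}), it is equivalent to ask that $\phi$ commute with every $\nabla_v$.

\subsection{Tensor products}

A left covariant derivative on a bimodule $E$ is a \emph{bimodule covariant derivative} \cite{DVM,Mourad} if there is a bimodule map $\sigma_E:E\tens\Omega\to\Omega\tens E$, the generalised braiding, with
\[
\nabla(ea)=(\nabla e)a+\sigma_E(e\tens\extd a)\ .
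\]
These are the objects of $\EB$, and its morphisms are the bimodule maps which are morphisms in $\EL$. Such maps also intertwine the generalised braidings, because $\sigma_E(e\tens a\,\extd b)=\nabla(eab)-\nabla(ea)\,b$.

For $E\in\EB$ and $F\in\EL$, the tensor product covariant derivative \cite{BMDS} is
\begin{equation}\label{tensor}
\nabla(e\tens f)=\nabla e\tens f+(\sigma_E\tens\id)(e\tens\nabla f)\ .
\end{equation}
If $F\in\EB$ too, it has generalised braiding $(\sigma_E\tens\id)(\id\tens\sigma_F)$. Substitution in (\ref{tensor}) shows that tensor products of morphisms are morphisms, that $(E\tens E')\tens F=E\tens(E'\tens F)$, and that $(A,\extd,\id)$ is a unit. So $\EB$ is a monoidal category acting on $\EL$.

\subsection{Tensor powers of fields and forms}\label{powers}

Following \cite{BB}, fix a right bimodule covariant derivative $\square:\Omega\to\Omega\tens\Omega$. This means that
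\[
\square(\alpha a)=(\square\alpha)a+\alpha\tens\extd a\ ,\qquad \square(a\alpha)=a\,\square\alpha+\tau(\extd a\tens\alpha)
\]
for a bimodule map $\tau$. (It is called $\sigma^{-1}$ in \cite{BB}; we do not need it to be invertible.) Define $\square v$ and $\sigma(v\tens\eta)$ in $\Omega\tens V$ by
\begin{equation}\label{dual}
\pair{\square v}{\alpha}=\extd\pair{v}{\alpha}-\pair{v}{\square\alpha}\ ,\qquad \pair{\sigma(v\tens\eta)}{\alpha}=\pair{v}{\tau(\eta\tens\alpha)}\ .
\end{equation}
This is possible since both right hand sides are right $A$-linear in $\alpha$. Replacing $v$ by $av$ and by $va$ shows that $(V,\square,\sigma)\in\EB$.

Starting from $\square=\extd$ on $A$, formula (\ref{tensor}) and its mirror image give a left covariant derivative on each $V^{\tens n}$ and a right one on each $\Omega^{\tens n}$. For $x\in V^{\tens n}$ and $\beta\in\Omega^{\tens n}$,
\begin{align*}
\square(v\tens x)&=\square v\tens x+(\sigma\tens\id)(v\tens\square x)\ ,\\
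\square(\beta\tens\alpha)&=\beta\tens\square\alpha+(\id\tens\tau)(\square\beta\tens\alpha)\ .
\end{align*}
The pairing is the product of $A$ in degree zero, and extends by $\pair{v\tens x}{\beta\tens\alpha}=\pair{v}{\pair{x}{\beta}\alpha}$. The next lemma is \cite[Proposition 3.1]{BB}, with essentially the same proof. We need it only to recognise our action as the one in \cite{BB}.

\begin{lemma}\label{leibniz}
For $x\in V^{\tens n}$ and $\beta\in\Omega^{\tens n}$ we have $\extd\pair{x}{\beta}=\pair{\square x}{\beta}+\pair{x}{\square\beta}$.
\end{lemma}
\pf For $n=0$ this is the Leibniz rule. Assume it for $n$ and put $b=\pair{x}{\beta}$. By (\ref{dual}),
\begin{align*}
\extd\pair{v}{b\alpha}&=\pair{\square v}{b\alpha}+\pair{v}{b\,\square\alpha}+\pair{v}{\tau(\extd b\tens\alpha)}\\
&=\Big[\pair{\square v}{b\alpha}+\pair{\sigma(v\tens\pair{\square x}{\beta})}{\alpha}\Big]
+\Big[\pair{v}{b\,\square\alpha}+\pair{v}{\tau(\pair{x}{\square\beta}\tens\alpha)}\Big]\ .
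\end{align*}
The two brackets are $\pair{\square(v\tens x)}{\beta\tens\alpha}$ and $\pair{v\tens x}{\square(\beta\tens\alpha)}$.\epf

For $E\in\EL$ the operator $D=\square\tens\id+\id\tens\nabla$ is well defined on $\Omega^{\tens n}\tens E$, since $\beta a\tens e$ and $\beta\tens ae$ produce the same extra term $\beta\tens\extd a\tens e$. The repeated derivatives $\nabla^{(n)}:E\to\Omega^{\tens n}\tens E$ are given by $\nabla^{(0)}=\id$ and $\nabla^{(n+1)}=D\,\nabla^{(n)}$.

\section{A free covariant derivative}

Regard $T=\bigoplus_{n\ge0}V^{\tens n}$ as a left $A$-module. The map $x\mapsto\coev(1)\tens x$ is left $A$-linear, as $\coev(1)$ commutes with $A$. Adding it to $\square$ therefore gives another left covariant derivative on $T$,
\begin{equation}\label{nablaT}
\nabla x=\square x+\coev(1)\tens x\ ,\qquad\text{that is,}\qquad \nabla_vx=\square_vx+v\tens x\ .
\end{equation}
This is the derivative with which we consider $T$ as an object of $\EL$.

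\begin{lemma}\label{free}
For every $E\in\EL$ and $e\in E$ there is exactly one morphism $\rho_e:T\to E$ with $\rho_e(1)=e$.
\end{lemma}
\pf By (\ref{nablaT}), a left module map $\rho:T\to E$ is a morphism if and only if
\begin{equation}\label{rec}
\rho(v\tens x)=\nabla_v\rho(x)-\rho(\square_vx)
\end{equation}
for all $v\in V$, $n\ge0$ and $x\in V^{\tens n}$. In degree zero we must take $\rho(a)=ae$. Suppose that $\rho$ has been found on $V^{\tens n}$, as a left module map. Since $\square_v$ preserves degree, the right hand side $R(v,x)$ of (\ref{rec}) is already defined. By (\ref{dir}), applied to both $\nabla$ and $\square$, we have $R(av,x)=aR(v,x)$ and
\[
R(v,ax)-R(va,x)=v(\extd a)\,\rho(x)-\rho\big(v(\extd a)\,x\big)=0\ .
\]
So there is exactly one left module map on $V\tens V^{\tens n}$ satisfying (\ref{rec}).\epf

\section{The product and the action}

For $x,y\in T$ and $e\in E\in\EL$ define
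\[
x\la e=\rho_e(x)\ ,\qquad x\bullet y=\rho_y(x)\ ,
\]
so that $\bullet$ is the case $E=T$ of $\la$. Both are bilinear, as uniqueness gives $\rho_{e+\lambda f}=\rho_e+\lambda\rho_f$. Uniqueness also gives $\phi\rho_e=\rho_{\phi(e)}$, that is,
\begin{equation}\label{nat}
\phi(x\la e)=x\la\phi(e)\qquad\text{for every morphism $\phi:E\to F$ in $\EL$.}
\end{equation}
The formulae in the next proposition are the definitions of $\la$ and $\bullet$ in \cite[Section 4]{BB}, so the operations agree with the ones considered there.

\begin{propos}\label{formulae}
Let $a\in A$, $v\in V$, $x\in V^{\tens n}$ and $y\in T$, and write $x\bullet_ky$ for the component of $x\bullet y$ of degree $k$. Then $x\la e=\pair{x}{\nabla^{(n)}e}$, and
\begin{gather*}
a\bullet y=ay\ ,\qquad v\bullet y=v\tens y+\square_vy\ ,\\
(v\tens x)\bullet_ky=v\tens(x\bullet_{k-1}y)+v\bullet_k(x\bullet_ky)-(v\bullet_nx)\bullet_ky\ .
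\end{gather*}
\end{propos}
\pf For $s\in\Omega^{\tens n}\tens E$, Lemma \ref{leibniz} and the Leibniz rule on $E$ give $\nabla\pair{x}{s}=\pair{\square x}{s}+\pair{x}{Ds}$. Evaluating on $v$,
\[
\pair{v\tens x}{Ds}=\nabla_v\pair{x}{s}-\pair{\square_vx}{s}\ .
\]
With $s=\nabla^{(n)}e$ this is (\ref{rec}) for the left module map $x\mapsto\pair{x}{\nabla^{(n)}e}$, which sends $1$ to $e$ and so equals $\rho_e$.

We have $a\la e=ae$, and (\ref{rec}) with $x=1$ gives $v\la e=\nabla_ve$. For $E=T$ these are the formulae for $a\bullet y$ and $v\bullet y$. The last formula is the degree $k$ part of (\ref{rec}) for $\rho=\rho_y$.\epf

\begin{theorem}\label{algebra}
The product $\bullet$ makes $T$ an associative algebra with unit $1$, containing $A$ as a subalgebra, and $\la$ is an action of this algebra on every $E\in\EL$. Let $T_\bullet$ denote $T$ with the $A$-bimodule structure given by $\bullet$, whose left action is the original one. Then the product and the action descend to maps $T_\bullet\tens T_\bullet\to T_\bullet$ and $T_\bullet\tens E\to E$.
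\end{theorem}
\pf Applying (\ref{nat}) to $\phi=\rho_e:T\to E$ gives
\[
(x\bullet y)\la e=\rho_e(x\la y)=x\la\rho_e(y)=x\la(y\la e)\ .
\]
For $E=T$ this is associativity. We have $1\la e=e$ by definition, and $x\bullet1=x$ because $\rho_1=\id$. Since $a\la e=ae$, the algebra $A$ is a subalgebra, and the case $y=a$ of the displayed equation shows that the operations descend to the tensor products over $A$.\epf

\section{The crossing map}

From now on a tensor product $T_\bullet\tens E$ is formed using the right action $x\bullet a$.

\begin{propos}\label{object}
The covariant derivative (\ref{nablaT}) is $\nabla x=\sum_i\xi_i\tens(u_i\bullet x)$, and $(T_\bullet,\nabla,0)$ is an object of $\EB$. For $E,F\in\EL$, a left module map $h:T_\bullet\tens E\to F$ is a morphism in $\EL$ if and only if $x\mapsto h(x\tens e)$ is a morphism for each $e\in E$.
\end{propos}
\pf The formula follows from (\ref{dir}) and $u_i\bullet x=\nabla_{u_i}x$. Right multiplication by $a$ is the morphism $\rho_a$, so $\nabla(x\bullet a)=(\nabla x)\bullet a$ and the generalised braiding is zero. Hence (\ref{tensor}) reduces to $\nabla(x\tens e)=\nabla x\tens e$, which gives the last statement.\epf

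This is the object of \cite[Proposition 7.1]{BB}. For $E\in\EB$ the module $E\tens T_\bullet$ has a covariant derivative, so $T_\bullet$ acts on it. By Theorem \ref{algebra} we obtain a well defined left module map
\begin{equation}\label{theta}
\vartheta_E:T_\bullet\tens E\to E\tens T_\bullet\ ,\qquad \vartheta_E(x\tens e)=x\la(e\tens1)\ .
\end{equation}

\begin{propos}\label{cross}
The map $\vartheta_E$ is a morphism in $\EB$, and for every $F\in\EL$,
\begin{equation}\label{key}
x\la(e\tens f)=(\id_E\tens\la)\big(\vartheta_E(x\tens e)\tens f\big)\qquad(x\in T,\ e\in E,\ f\in F)\ .
\end{equation}
\end{propos}
\pf Equation (\ref{key}) is (\ref{nat}) for the morphism $\id_E\tens\rho_f:E\tens T\to E\tens F$ and the element $e\tens1$. Taking $F=T$ and $f=a\in A$ gives
\[
\vartheta_E(x\tens ea)=x\la(e\tens a)=\vartheta_E(x\tens e)\bullet a\ ,
\]
so $\vartheta_E$ is a bimodule map. For fixed $e$ the map $x\mapsto\vartheta_E(x\tens e)$ is the morphism $\rho_{e\tens1}$, so $\vartheta_E$ is a morphism by Proposition \ref{object}.\epf

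Equation (\ref{key}) is the relation drawn in \cite[Fig.\ 8]{BB}. To see that $\vartheta_E$ is the map defined there, introduce the bimodule map
\[
\hat\sigma_E:V\tens E\to E\tens V\ ,\qquad \hat\sigma_E(v\tens e)=\sum_i\pair{v}{\sigma_E(e\tens\xi_i)}\tens u_i\ ,
\]
which is written $\sigma_E^{-1}$ in \cite{BB}. From (\ref{theta}), Theorem \ref{algebra} and (\ref{tensor}),
\begin{gather*}
\vartheta_E(a\tens e)=ae\tens1\ ,\qquad \vartheta_E\big((v\bullet x)\tens e\big)=v\la\vartheta_E(x\tens e)\ ,\\
v\la(e\tens y)=(v\la e)\tens y+\hat\sigma_E(v\tens e)\bullet y\ ,
\end{gather*}
where the last $\bullet$ multiplies the second factor by $y$. Since $v\bullet x$ is the tensor $v\tens x$ plus $\square_vx$, these equations are exactly the recursion defining $\vartheta_E$ in \cite[Proposition 6.1]{BB}.

\section{An algebra in the centre}

We use the centre $\mathcal{Z}(\mathcal{C})$ of a monoidal category as it is defined in \cite[Section 8]{BB}. It is also known as the lax centre, since the crossings are not required to be invertible. An object is an $X\in\mathcal{C}$ with morphisms $\varphi_E:X\tens E\to E\tens X$, natural in $E$, such that the crossing with the unit object is the identity and
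\[
\varphi_{E\tens F}=(\id_E\tens\varphi_F)(\varphi_E\tens\id_F)\ .
\]
A morphism is a morphism of $\mathcal{C}$ commuting with the crossings. The tensor product of $(X,\varphi)$ and $(Y,\psi)$ has crossing $(\varphi_E\tens\id_Y)(\id_X\tens\psi_E)$.

\begin{theorem}\label{centre}
The object $(T_\bullet,\nabla,0)$, with the crossing $\vartheta$, lies in $\mathcal{Z}(\EB)$. The associative product $\bullet:T_\bullet\tens T_\bullet\to T_\bullet$ is a morphism in $\mathcal{Z}(\EB)$, and its unit $A\to T_\bullet$ is a bimodule map commuting with the crossings. The action of $T_\bullet$ on tensor products is given in terms of $\vartheta$ by (\ref{key}).
\end{theorem}
\pf Proposition \ref{cross} gives the last statement, and shows that each $\vartheta_E$ is a morphism. For a morphism $g:E\to E'$ in $\EB$, applying (\ref{nat}) to $g\tens\id_T$ gives
\[
(g\tens\id)\,\vartheta_E(x\tens e)=x\la(g(e)\tens1)=\vartheta_{E'}(x\tens g(e))\ ,
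\]
so $\vartheta$ is natural. Identifying $A\tens T_\bullet$ with $T_\bullet$, we have $\vartheta_A(x\tens1)=x\bullet1=x$. For $E,F\in\EB$, equation (\ref{key}) with $F\tens T$ in place of $F$ gives
\[
\vartheta_{E\tens F}(x\tens e\tens f)=x\la\big(e\tens(f\tens1)\big)=(\id_E\tens\vartheta_F)\big(\vartheta_E(x\tens e)\tens f\big)\ .
\]
Thus $(T_\bullet,\vartheta)$ is in the centre.

The product is a bimodule map by associativity. It is a morphism in $\EB$ by Proposition \ref{object}, because $x\mapsto x\bullet y$ is $\rho_y$. Equation (\ref{key}) with $F=T$ says that $x\la z=(\id_E\tens\bullet)(\vartheta_E\tens\id)(x\tens z)$ for all $z\in E\tens T$. Hence
\[
\vartheta_E\big((x\bullet y)\tens e\big)=x\la\vartheta_E(y\tens e)=(\id_E\tens\bullet)(\vartheta_E\tens\id)(\id\tens\vartheta_E)(x\tens y\tens e)\ ,
\]
so the product commutes with the crossings. The inclusion of the subalgebra $A$ is a bimodule map, and it commutes with the crossings since $\vartheta_E(a\tens e)=ae\tens1$.\epf

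This completes the proof of the two theorems. The following remarks are not needed for it.

\begin{remark}\label{sharp}\rm
Suppose that $\Omega\neq0$. Then $\Omega\tens T\neq0$, so the zero generalised braiding of $T_\bullet$ is not invertible. Also $\nabla1=\coev(1)\neq0$ in $\Omega\tens T$, whereas $\extd1=0$, so the unit $A\to T_\bullet$ is not a morphism in $\EB$. These are the two points raised in the introduction.

Nor can all the crossings be invertible. Applying (\ref{nat}) to the morphism $z\mapsto z\tens1$ from $T$ to $T_\bullet\tens T$ gives $\vartheta_{T_\bullet}(x\tens y)=(x\bullet y)\tens1$. This map kills $v\tens1-1\tens v$, which is nonzero for $0\neq v\in V$, as one sees by projecting the second factor to degree zero. The same formula gives the braided commutativity $\bullet\circ\vartheta_{T_\bullet}=\bullet$ mentioned in \cite{Gh}.
\end{remark}

\begin{remark}\rm
If $\hat\sigma_E$ is bijective then so is $\vartheta_E$ (compare \cite[Proposition 6.5]{BB}). On $E\tens T$ we have
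\[
\nabla_vz=\square_vz+(\hat\sigma_E\tens\id)(v\tens z)\ ,
\]
where $\square$ is now the tensor product derivative on each $E\tens V^{\tens n}$. As $\hat\sigma_E\tens\id$ identifies $V\tens E\tens V^{\tens n}$ with $E\tens V^{\tens(n+1)}$, the proof of Lemma \ref{free} shows that every left module map from $E=E\tens A$ to an object of $\EL$ extends uniquely to a morphism on $E\tens T$. Let $\psi:E\tens T\to T_\bullet\tens E$ extend $e\mapsto1\tens e$. Then $\vartheta_E\psi=\id$ by uniqueness, and $\psi\vartheta_E(x\tens e)=x\la(1\tens e)=x\tens e$ by (\ref{nat}).
\end{remark}

\begin{remark}\rm
Apart from the formula involving $\nabla^{(n)}$, all that we used from Subsection \ref{powers} was the existence of some left covariant derivative $\square$ on each $V^{\tens n}$, equal to $\extd$ for $n=0$. These always exist. Each $V^{\tens n}$ is finitely generated projective as a left module, and a dual basis $x=\sum_jf_j(x)\,x_j$ gives $\square x=\sum_j\extd f_j(x)\tens x_j$. So Theorems \ref{algebra} and \ref{centre} hold even if $\Omega$ has no bimodule covariant derivative. By Lemma \ref{free}, different choices give objects of $\EL$ related by a unique isomorphism preserving $1$, and by (\ref{nat}) this is an isomorphism of algebras.
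\end{remark}

\end{document}
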